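\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\D}{\mathbb D}
\newcommand{\ep}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\La}{\Lambda}
\newcommand{\cH}{\mathcal H}\newcommand{\cT}{\mathcal T}\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}\newcommand{\cR}{\mathcal R}\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}\newcommand{\sR}{\mathscr R}\newcommand{\sP}{\mathscr P}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{stm}[thm]{Statement}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

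\begin{document}

\title[Sharp Green's function estimates]{Sharp Green's function estimates for quasi-periodic operators on $\Z^d$ with power-law hopping and analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Green's function estimates, with no loss in the exponents, for quasi-periodic operators on $\Z^d$ with small long-range hopping and an arbitrary non-constant analytic potential. Self-adjointness is not assumed. If the potential takes each value at most $m$ times and the frequency is Diophantine with exponent $\tau$, then hopping of size $|n|^{-\alpha}$ is allowed for every $\alpha>m\tau$, and this fails in general for $\alpha=m\tau$. The precise hypothesis is the convergence of a single series. For a class of potentials containing all those of cosine type, it is both necessary and sufficient. We deduce that the IDS is $\frac1m$-H\"older continuous and that the Aubry dual operators have no eigenvalues.
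\end{abstract}
\maketitle

\section{Introduction}

Consider on $\ell^2(\Z^d)$ the quasi-periodic (QP) operators
\begin{equation}\label{model}
\cH(\theta)=\ep\cW_\phi+v(\theta+n\cdot\om)\delta_{n,n'},\qquad(\cW_\phi\psi)(n)=\sum_{l\in\Z^d}\phi(n-l)\psi(l),
\end{equation}
where $\theta\in\T=\R/\Z$, and $\om\in\R^d$ satisfies $n\cdot\om\notin\Z$ for $n\ne0$. The potential $v:\T\to\C$ is any non-constant analytic function. We denote by $m=m(v)$ the largest number of zeros of $v-E$ on $\T$, counted with multiplicity, as $E$ ranges over $\C$. It is finite by Rouch\'e's theorem and compactness. The hopping $\phi:\Z^d\to\C$ obeys
\begin{equation}\label{hop}
\phi(0)=0,\qquad|\phi(n)|\le w(|n|),\qquad|n|=\max_i|n_i|,
\end{equation}
where $w:[0,\infty)\to(0,\infty)$ is non-increasing and, for some constant $D$,
\begin{equation}\label{dbl}
w(t)\le Dw(2t+1)\quad\text{for }t\ge0.
\end{equation}
The main example is the power law $w(t)=(1+t)^{-\alpha}$ together with a frequency in
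\[
DC_{\tau,\gamma}=\{\om:\ \|n\cdot\om\|\ge\gamma|n|^{-\tau}\text{ for all }n\ne0\},\qquad\tau>d,\ \gamma>0,
\]
where $\|z\|=\dist(z,\Z)$. We ask how fast $w$ must decay for the small divisors of \eqref{model} to be controlled by finitely many resonant phases.

This way of describing small divisors comes from the multi-scale analysis (MSA) of Fr\"ohlich--Spencer \cite{FS83}, in the form given to it by Bourgain \cite{Bou00}. He showed that the resonances of the almost Mathieu operator are governed at each scale by two zeros of a Dirichlet determinant, and deduced that the integrated density of states (IDS) is $(\frac12-)$-H\"older continuous. Cao--Shi--Zhang \cite{CSZ24} carried this to $\Z^d$. In \cite{CSZ26} they treated all non-constant real analytic potentials, obtaining Anderson localization and, when there are $m$ zeros, the H\"older exponent $\frac1m-$. Ge--You--Zhao \cite{GYZ22} and Li--Wang--You--Zhou \cite{LWYZ26} studied the IDS beyond the cosine potential through the dual dynamics. These works require exponentially decaying hopping.

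For power-law hopping, Shi--Wen \cite{SW24} combined the scheme of \cite{CSZ24} with the tame estimates of Berti--Bolle \cite{BB13}; see also Wen--Wu \cite{WW25}. Their operators need not be self-adjoint. Their potentials are of \emph{cosine type}, meaning that $|v(z)-v(z')|$ is comparable to $\|z-z'\|\,\|z+z'\|$ on a strip. Such a $v$ is even, $m(v)=2$, and $v-v(0)$ has a double zero. The main theorem of \cite{SW24} needs a decay exponent above $2200\tau+d$, and the authors remark that this might be lowered. For the exact cosine one can also use reducibility of finitely smooth Schr\"odinger cocycles \cite{CCYZ19,CLSW26}, provided the smoothness is large compared with $\tau$. Recently Cao--Shi--Wang \cite{CSW26} proved localization under $\alpha>\tau$ for Lipschitz monotone potentials, where resonant sites do not cluster.

We show that for analytic potentials the threshold is $\alpha>m\tau$. The quantity that matters is
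\begin{equation}\label{series}
\fS=\sum_{n\in\Z^d\setminus\{0\}}\frac{w(|n|)}{\|n\cdot\om\|^{m}}.
\end{equation}

\subsection{Main results}
Let $\cT_\La(E;\theta)$ be the restriction of $\cH(\theta)-E$ to $\La\subset\Z^d$, and let $\La_\ell(\La)=\{x\in\Z^d:\dist(x,\La)\le\ell\}$. As in \cite{SW24}, we use the norms
\[
\|\cM\|_\beta=\sum_{k\in\Z^d}(1+|k|)^\beta\sup_{l\in\Z^d}|\cM(k+l,l)|.
\]
For $0<\delta\le1$ put $N_\delta=\min(N'_\delta,N''_\delta)$, where
\begin{align*}
N'_\delta&=\min\{|n|:\ n\ne0,\ \|n\cdot\om\|\le10m\delta\},\\
N''_\delta&=\min\{N\in\Z_{\ge1}:\ w(N)\le\fS\,\delta^m\log^{-2}(2/\delta)\}.
\end{align*}
These lengths are non-increasing in $\delta$.

\begin{thm}\label{main}
There are $c,C>0$, depending only on $v$ and $D$, such that the following holds whenever $\fS<\infty$ and $0<|\ep|\le c/\fS$. For every $E\in\C$ and $\delta\in(0,1]$ there is a set $Z=Z(E,\delta)\subset\C/\Z$ of at most $m$ points with this property. For every $\theta\in\T$ and every finite $\La\subset\Z^d$ there is a set $\tilde\La$ with $\La\subset\tilde\La\subset\La_{N_\delta/4}(\La)$ such that, if
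\begin{equation}\label{NR}
\|\theta+k\cdot\om-\zeta\|>\delta\quad\text{for all }k\in\tilde\La,\ \zeta\in Z,
\end{equation}
then $\cT_{\tilde\La}(E;\theta)$ is invertible and
\begin{align}
\|\cT_{\tilde\La}^{-1}(E;\theta)\|_0&\le C\delta^{-m},\label{G0}\\
|\cT_{\tilde\La}^{-1}(E;\theta)(x,y)|&\le C|\ep|\,\delta^{-2m}\,w(|x-y|)\quad\text{for all }x\ne y.\label{G1}
\end{align}
If $m=2$, one can choose $Z=\{\theta_1,\theta_2\}$ so that \eqref{NR} also implies
\begin{equation}\label{G2}
\|\cT_{\tilde\La}^{-1}(E;\theta)\|_0\le C\max_{k\in\La_{N_\delta}(\La)}\ \prod_{i=1,2}\big(\delta+\|\theta+k\cdot\om-\theta_i\|\big)^{-1}.
\end{equation}
If in addition $v$ is even, then $\theta_1+\theta_2=l\cdot\om$ in $\C/\Z$ for some $l\in\Z^d$ with $|l|\le N_\delta$.
\end{thm}

\begin{cor}\label{power}
Let $\om\in DC_{\tau,\gamma}$.
\begin{enumerate}
\item If $w(t)=(1+t)^{-\alpha}$ with $\alpha>m\tau$, then Theorem \ref{main} applies for $0<|\ep|\le c(v,\alpha,\tau,d)\gamma^m$, and $N_\delta=O\big((\delta^{-m}\log^2(2/\delta))^{1/\alpha}\big)$.
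\item If $\|\cW_\phi\|_{m\tau}<\infty$, then \eqref{hop} and \eqref{dbl} hold for some $w$ with $\fS<\infty$. So Theorem \ref{main} applies for small $\ep$.
\end{enumerate}
\end{cor}

\begin{rem}
For cosine type potentials the comparison with \cite[Theorem 1.1]{SW24} is as follows.
\begin{itemize}
\item The hypothesis $\|\cW_\phi\|_{\alpha_1+\alpha_0}<\infty$, with $\alpha_1>2200\tau$ and $\alpha_0>d$, becomes $\|\cW_\phi\|_{2\tau}<\infty$, or pointwise decay of any order $\alpha>2\tau$.
\item The bound $\delta^{-32/15}$ along a sparse sequence of scales becomes $C\delta^{-2}$ for every $\delta$. The factor $\delta^{-2/15}$ in the product estimate becomes a constant.
\item Under the hypothesis of \cite{SW24}, \eqref{G0} and \eqref{G1} give $\|\cT^{-1}_{\tilde\La}\|_{\alpha_1}=O(\delta^{-4})$. The bound there is $\delta^{-14/3}$ times the $\alpha_1$-th power of the block size.
\item After a shift by $\frac l2\cdot\om$, the points $\theta_1,\theta_2$ form a symmetric pair, as in \cite{SW24}.
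\end{itemize}
\end{rem}

\subsubsection{$\frac1m$-H\"older continuity of the IDS}
Suppose that $\cH(\theta)$ is self-adjoint, and write $\La_N=\La_N(\{0\})$. Let $\mathscr N_{\La_N}(E;\theta)$ be the proportion of eigenvalues of $\cH_{\La_N}(\theta)$ not exceeding $E$. Its limit as $N\to\infty$ is the IDS.

\begin{thm}\label{ids}
Under the hypotheses of Theorem \ref{main}, for every $\eta>0$ and all $N$ large enough in terms of $\eta$ and the operator,
\[
\sup_{\theta\in\T,\,E\in\R}\big(\mathscr N_{\La_N}(E+\eta;\theta)-\mathscr N_{\La_N}(E-\eta;\theta)\big)\le C(v,D)\,\eta^{1/m}.
\]
Hence the IDS is $\frac1m$-H\"older continuous.
\end{thm}

For $m=2$, the exponent obtained in \cite{SW24} stays below $\frac12$ by an amount of order $\tau/\alpha$.

\subsubsection{Absence of eigenvalues}
Let $u(x)=\sum_n\phi(n)e^{2\pi in\cdot x}$ and let $\hat v$ be the sequence of Fourier coefficients of $v$. The Aubry duals of \eqref{model} act on $\ell^2(\Z)$ by
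\[
\tilde\cH(x)=\cW_{\hat v}+\ep u(x+l\om)\delta_{l,l'},\qquad x\in\T^d.
\]

\begin{thm}\label{noev}
Under the hypotheses of Theorem \ref{main}, for every $x\in\T^d$ the operator $\tilde\cH(x)$ has no eigenvalue in $\C$.
\end{thm}

\subsubsection{Sharpness}
For every $\tau>d$ there are $\gamma>0$ and $\om\in DC_{\tau,\gamma}$ with
\begin{equation}\label{exact}
\liminf_{|n|\to\infty}|n|^\tau\|n\cdot\om\|<\infty
\end{equation}
(see Appendix \ref{app}). For such $\om$ and $w(t)=(1+t)^{-\alpha}$ with $\alpha\le m\tau$, the terms of \eqref{series} do not tend to zero.

\begin{thm}\label{sharp}
Suppose that $v-E$ has a zero of order $m$ on $\T$ for some $E$.
\begin{enumerate}
\item If $\fS=\infty$, then for every $\ep\ne0$ there is a real $\phi$ satisfying \eqref{hop} for which the assertion \eqref{G0} of Theorem \ref{main} fails at this $E$, for every constant $C$ and even with $N'_\delta$ in place of $N_\delta$. If the terms of \eqref{series} do not tend to zero, it also fails for the $\ell^2$ operator norm.
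\item Let $v$ be real, $E=\min v$, and $\ep\in\R\setminus\{0\}$. Assume \eqref{exact} and $0<\alpha<m\tau$. Then for every $\beta>0$ the $\beta$-H\"older constant of the IDS is unbounded as $\phi$ ranges over the real even sequences with $\phi(0)=0$, finite support and $|\phi(n)|\le(1+|n|)^{-\alpha}$.
\end{enumerate}
\end{thm}

Thus $\fS<\infty$ is necessary and sufficient for every cosine type potential, and also for $v=(1-e^{2\pi i\theta})^m$ with any $m\ge1$. Part (2) shows that the threshold $m\tau$ persists for self-adjoint operators, even if a loss in the H\"older exponent is allowed.

\begin{rem}
We do not claim that $\fS<\infty$ is necessary for an individual $v$ with no $m$-fold value. The counterexample at $\alpha=m\tau$ is not self-adjoint. Localization, which also requires removing double resonances, is not treated here.
\end{rem}

\subsection{Ideas of the proof and new ingredients}
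We eliminate lattice sites by successive Schur complements, at resonance strengths $r_s$ that decrease geometrically. Several tools are known. Tracking zeros of Dirichlet determinants and adapting sets to resonant blocks are from \cite{Bou00,CSZ24,SW24}. Zeros are grouped by a pigeonhole argument in \cite{CSZ26}. Entrywise bounds for successive Schur complements at geometric scales, with a comparison between regions, are used for monotone potentials in \cite{CSW26}.

With several zeros, resonant sites form clusters of unbounded size. A constant lost at each step would then cost a power of $r_s$ and destroy the sharp condition. Three points prevent this.

First, the coupling between surviving sites is summed only over those $n$ for which $n\cdot\om$ lies in a few arcs of length $O(r_s)$. The relative errors of all steps then add up to $O(|\ep|\fS)$.

Second, we use no Hadamard inequality and no lower bound for determinants. We multiply the inverse of a resonant block by the polynomial of its poles and apply the maximum principle.

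Third, there is a dichotomy. If all $m$ zeros of a block stay together, its cluster does not grow, and its polynomial changes by a summable relative error. In every other case the poles inherited from each block have total order less than $m$. This gains a large constant, which pays for all losses of the step, including the growth of the cluster.

\subsection{Structure of the paper}
Notation is fixed in \S\ref{not}, and \S\ref{pre} contains two elementary lemmas. Theorem \ref{main} is proved in \S\ref{msa}. Theorems \ref{ids}, \ref{noev} and \ref{sharp} are proved in \S\ref{sids}, \S\ref{snoev} and \S\ref{ssharp}. The arithmetic facts, including Corollary \ref{power}, are checked in the appendix.

\section{The notation}\label{not}
\begin{itemize}
\item In \S\ref{pre}--\S\ref{snoev}, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $v$ and $D$.
\item Distances and diameters in $\Z^d$ refer to $|\cdot|$. Small discs in $\C/\Z$ are identified with discs in $\C$. We write $\D_R=\{z\in\C/\Z:|\Im z|\le R\}$.
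\item $\cR_\La$ is the restriction to $\La$, and $\cM_\La=\cR_\La\cM\cR_\La$. A matrix indexed by a subset of $\Z^d$ is inverted on that subset, and is extended by zero when needed.
\item The norm $\|\cdot\|_0$ is submultiplicative. It dominates row sums, column sums and the $\ell^2$ operator norm.
\item For $\emptyset\ne U\subset\Z^d$ let $d_U(x,y)=\min_{a\in U}(|x-a|+|a-y|)$. This equals $|x-y|$ if $x$ or $y$ lies in $U$. For $\ell\ge0$ put
\[
[\cM]_{\ell,U}=\sup_{x,y}\frac{|\cM(x,y)|}{w(\max(d_U(x,y),\ell))},\qquad[\cM]=\sup_{x\ne y}\frac{|\cM(x,y)|}{w(|x-y|)},
\]
and $[\cM]_\ell=[\cM]_{\ell,\Z^d}$. Note that $[\cM]\le[\cM]_\ell$.
\end{itemize}

\section{Preliminaries}\label{pre}

\subsection{Sums over resonant sites}
Assume $\fS<\infty$. Then $\sum_{n\in\Z^d}w(|n|)\lesssim\fS$. Put
\[
\mu(r)=\sum_{n\ne0,\ \|n\cdot\om\|\le r}w(|n|),\qquad e(r)=r^{-m}\mu(10mr)+\fS\log^{-2}(2/r).
\]

\begin{lem}\label{sparse}
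\begin{enumerate}
\item For $a\in\C/\Z$, $r>0$ and $\ell\ge0$,
\[
\sum_{n:\ \|n\cdot\om-a\|\le r}w(\max(|n|,\ell))\le w(\ell)+D\mu(2r).
\]
\item For $0<r\le1$ we have $w(N_r)\le r^me(r)$.
\item If $r_1\le1$ and $0<r_{t+1}\le r_t/2$, then $\sum_te(r_t)\lesssim\fS$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $n_0$ be a shortest vector in the sum. It contributes at most $w(\ell)$. Every other $n$ satisfies $|n-n_0|\le2|n|$ and $\|(n-n_0)\cdot\om\|\le2r$, and so $w(|n|)\le Dw(|n-n_0|)$.

(2) This follows from $w(N'_r)\le\mu(10mr)$ and the definition of $N''_r$.

(3) For fixed $n$, the sum of $r_t^{-m}$ over those $t$ with $10mr_t\ge\|n\cdot\om\|$ is at most $2(10m)^m\|n\cdot\om\|^{-m}$. Also $\log(2/r_t)\ge t\log2$.
\end{proof}

\subsection{Tame property}

\begin{lem}\label{tame}
Let $\ell\ge0$, and let $g$ be a matrix with $g(x,y)=0$ for $|x-y|>\ell$.
\begin{enumerate}
\item $[\cM\cM']\le D([\cM]\,\|\cM'\|_0+\|\cM\|_0[\cM'])$.
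\item $[g\cM]_\ell$ and $[\cM g]_\ell$ are at most $D\|g\|_0[\cM]_\ell$.
\item Suppose that $\|\cM_i\|_0\le a$ and $[\cM_i]_\ell\le b$ for $0\le i\le p$, and that $[\cM_j]_{\ell,U}\le b$ for one index $j$. Then
\[
[\cM_0g\cM_1\cdots g\cM_p]_{\ell,U}\le bD(2p+1)^{1+\log_2D}(a\|g\|_0)^p.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (1), one of $|x-x'|$, $|x'-y|$ is at least $|x-y|/2$. For (2), $|x-x'|\le\ell$ implies $\max(|x-y|,\ell)\le2\max(|x'-y|,\ell)$.

For (3), expand the $(x,y)$ entry as a sum over paths. To the step $(x_i,y_i)$ taken by $\cM_i$ assign the length $\max(|x_i-y_i|,\ell)$ if $i\ne j$, and $\max(d_U(x_j,y_j),\ell)$ if $i=j$. The $p$ steps taken by $g$ have length at most $\ell$. Hence the largest assigned length is at least $\max(d_U(x,y),\ell)/(2p+1)$. By \eqref{dbl}, the corresponding factor is at most $bD(2p+1)^{\log_2D}w(\max(d_U(x,y),\ell))$. There are $p+1$ choices for its index. Bound the factors to its left by row sums, and those to its right by column sums.
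\end{proof}

\section{Quantitative Green's function estimates}\label{msa}

Replacing $(\phi,w)$ by $(\ep\phi,|\ep|w)$ changes neither $D$ nor $N_\delta$. In \S\ref{msa}--\S\ref{snoev} we therefore assume that $\ep=1$ and that $\fS$ is small in terms of $v$ and $D$. Fix $E\in\C$. For $z$ in a strip $\D_R$, to be chosen in \S\ref{init}, write
\[
\cT(z)=\mathcal D(z)+\cW_\phi,\qquad\mathcal D(z)=(v(z+n\cdot\om)-E)\delta_{n,n'}.
\]
Set
\[
L=2\cdot20^m\,m^{m+5},\qquad\lambda=(100L)^{-m^2-1}.
\]

A \emph{resonance} is a pair $\rho=(c_\rho,A_\rho)$, consisting of a \emph{center} $c_\rho\in\C/\Z$ and a finite nonempty \emph{core} $A_\rho\subset\Z^d$. The group $\Z^d$ acts freely by $\rho+k=(c_\rho-k\cdot\om,A_\rho+k)$. This reflects the fact that $\cT_{B+k}(z-k\cdot\om)$ is a relabelling of $\cT_B(z)$.

At scale $s\ge1$ we shall construct a translation invariant family $\sR_s$ of resonances, with at most $m$ orbits, and positive numbers $r_s,\ell_s,q_s$. The \emph{disc} of $\rho\in\sR_s$ is $\Delta_\rho=\{z:\|z-c_\rho\|\le r_s\}$. We say that $\rho$ is \emph{active} at $z$ if $z\in\Delta_\rho$. Let $X_s=X_s(z)$ be the union of the cores of the active members of $\sR_s$, and let $X_0=\Z^d$. A finite set $\La$ is \emph{$s$-regular} at $z$ if
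\[
\rho\in\sR_t\text{ active at }z,\quad1\le t\le s,\quad A_\rho\cap\La\ne\emptyset\quad\Longrightarrow\quad\La_{\ell_t}(A_\rho)\subset\La.
\]
Finally put $r_0=q_0=1$, $\ell_0=0$, and
\[
M_t=(q_tr_t)^{-m},\qquad e_0=e_1=\fS,\qquad e_t=e(r_{t-1})\quad(t\ge2).
\]

\begin{stm}[$\sP_s$]\label{state}\

$(a)_s$ Every core of $\sR_s$ has diameter at most $\ell_s$. If $\rho\ne\rho'$ belong to $\sR_s$ and $\|c_\rho-c_{\rho'}\|\le4r_s$, then $\dist(A_\rho,A_{\rho'})>10\ell_s$. We have $\ell_1=\frac1{16}$. For $s\ge2$, either $\ell_s=\ell_{s-1}$ or $\ell_s\ge10\ell_{s-1}$, and
\[
\lambda r_{s-1}\le r_s\le r_{s-1}/L,\qquad\lambda N_{r_{s-1}}\le\ell_s\le N_{r_{s-1}}/16.
\]

$(b)_s$ If $s\ge2$, the core of each $\rho\in\sR_s$ is the disjoint union of the cores of at most $m$ members of $\sR_{s-1}$, called its \emph{children}. There is only one child if $\ell_s=\ell_{s-1}$. The center of each child is within $r_{s-1}/2$ of $c_\rho$. Every zero of a member $\rho'$ of $\sR_{s-1}$ (see $(d)_{s-1}$) is within $r_s/2$ of the center of some parent of $\rho'$.

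$(c)_s$ Each $\rho\in\sR_s$ has a finite \emph{block} $B_\rho$, with $B_{\rho+k}=B_\rho+k$. For every $z\in\Delta_\rho$, the block is $s$-regular at $z$ and $B_\rho\cap X_s(z)=A_\rho$.

$(d)_s$ The function $\det\cT_{B_\rho}(z)$ has $m_\rho\ge1$ zeros in $\Delta_\rho$, called the \emph{zeros of $\rho$}. They lie within $r_s/4$ of $c_\rho$, and the sum of $m_\rho$ over the orbits is at most $m$. We have $\#A_\rho\le q_s$, where $q_1=1$ and $q_s\in\{q_{s-1},mq_{s-1}\}$. Let $p_\rho$ be the monic polynomial with these zeros, and let $\cG_\rho(z)=(\cT_{B_\rho}(z)^{-1})_{A_\rho}$. By Cramer's rule, $p_\rho\cG_\rho$ is holomorphic on $\Delta_\rho$. It satisfies
\begin{align}
\kappa_\rho:=\sup_{\Delta_\rho}\|p_\rho\cG_\rho\|_0&\le K_s\,q_s^{-m-4}\,r_s^{m_\rho-m},\qquad K_s=K_1\prod_{t=1}^{s-1}(1+C_1e_t),\label{d1}\\
\sup_{\Delta_\rho}\,[p_\rho\cG_\rho]&\le K'r_s^{m_\rho-2m}.\label{d2}
\end{align}
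\end{stm}

\begin{thm}\label{ind}
There are $K_1,C_1,K'$, depending only on $v$ and $D$, such that $\sP_s$ holds for all $s\ge1$ if $\fS$ is small enough in terms of $v$ and $D$.
\end{thm}

By Lemma \ref{sparse}(3), $\sum_te_t\lesssim\fS$ over the scales constructed. So we may assume $K_s\le2K_1$ throughout. The implied constants in \S\ref{elim} and \S\ref{step} will not depend on $C_1$ or $K'$.

\subsection{The initial step}\label{init}
Fix $E_0\in\C$, and let $c_1,\dots,c_p$ be the distinct zeros of $v-E_0$ on $\T$. Choose $R\le1$ so that $v$ is holomorphic near $\D_R$ and $v-E_0$ has no other zero in $\D_R$. Choose $r_1<\min(R,\frac1{10})$ so that the $c_i$ are more than $4r_1$ apart. Let $\sR_1$ consist of the translates of the pairs $(c_i,\{0\})$, and put $B_\rho=A_\rho$.

Now let $E$ be close to $E_0$. Properties $(a)_1$ and $(c)_1$ are clear. Rouch\'e's theorem and the maximum principle give $(d)_1$ with some $K_1$; the left side of \eqref{d2} is zero. Moreover,
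\begin{equation}\label{nonres}
|v(z+n\cdot\om)-E|\gtrsim1\quad\text{for }z\in\D_R,\ n\notin X_1(z).
\end{equation}
For large $|E|$ the same holds with $\sR_1=\emptyset$. Finitely many $E_0$ cover the remaining energies. So $r_1\gtrsim1$, and $K_1$ and the constant in \eqref{nonres} depend only on $v$.

\subsection{Regular sets and Schur complements}\label{elim}
In this subsection we assume $\sP_t$ for $t<s$, together with $(a)_s$ and $(b)_s$. The disc of a resonance lies in the discs of its children, and hence in $\D_R$. Thus $X_0\supset X_1\supset\dots\supset X_s$. The active cores of scale $t$ are more than $10\ell_t$ apart, and $Y_t=X_t\setminus X_{t+1}$ is a union of some of them.

For $z_0\in\D_R$ consider the sets
\begin{equation}\label{fam}
\La_{\ell_t}(A_\rho),\qquad1\le t\le s,\quad\rho\in\sR_t,\quad\|c_\rho-z_0\|\le2r_t.
\end{equation}
Join two of them if they intersect. The union of the sets in one connected component will be called a \emph{cluster} at $z_0$.

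\begin{lem}\label{close}
Every cluster has diameter at most $4\ell_s$. Let $\La$ be finite, and let $\tilde\La$ be its union with the clusters that meet it. Then $\tilde\La\subset\La_{4\ell_s}(\La)$, and $\tilde\La$ is $s$-regular at every $z$ with $\|z-z_0\|\le r_s$.
\end{lem}
\begin{proof}
Add the scales one at a time. At $t=1$ the sets are points. If $\ell_t=\ell_{t-1}$, each set of scale $t$ equals the set of its only child, which already occurs in \eqref{fam}. If $\ell_t\ge10\ell_{t-1}$, the old clusters have diameter at most $0.4\ell_t$. The new sets have diameter at most $3\ell_t$ and are more than $8\ell_t$ apart. So a new cluster contains at most one new set, and its diameter is at most $3.8\ell_t$.

Every resonance of scale $t\le s$ that is active at $z$ occurs in \eqref{fam}. Each cluster is either contained in $\tilde\La$ or disjoint from it. This gives regularity.
\end{proof}

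Fix $z\in\D_R$. At scale $0$ we regard every site as an active resonance whose core and block consist of that site. When $\cT_{\La\setminus X_t}$ is invertible, write the Schur complement of $\cT_\La$ on $\La\cap X_t$ as
\[
\cS_t^\La=\mathcal D_{\La\cap X_t}+\Sigma_t^\La.
\]
For $t<s$ and an active $\rho$ of scale $t$, put $\cS_\rho=\cS_t^{B_\rho}$. This is a matrix on $A_\rho$, and its inverse, when it exists, is $\cG_\rho$. For a $t$-regular set $\La$ define
\[
V_t=\cS_t^\La-\bigoplus_{A_\rho\subset\La}\cS_\rho,\qquad g_t=\bigoplus_{A_\rho\subset Y_t}\cS_\rho^{-1},\qquad\hat V_t=\sum_{p\ge0}(-1)^pV_t(g_tV_t)^p.
\]
The direct sums run over active resonances of scale $t$. Note that $g_t$ does not depend on $\La$.

\begin{lem}\label{schur}
Let $0\le t\le s$, and let $\La$ be $t$-regular at $z$. Then $\cT_{\La\setminus X_t}$ is invertible, and every other $t$-regular set $\La'$ satisfies
\begin{equation}\label{loc}
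[\Sigma_t^\La-\Sigma_t^{\La'}]_{0,U}\le2,\qquad U=\La\triangle\La'.
\end{equation}
If $t<s$, the objects above are well defined and
\begin{equation}\label{est}
\|g_t\|_0\lesssim q_t^{-2}M_t,\quad[g_t]\lesssim K'r_t^{-2m},\quad\|\hat V_t\|_0\lesssim q_t^2r_t^me_t,\quad[\hat V_t]_{\ell_t}\lesssim1.
\end{equation}
In that case $(\cS_t^\La)_{\La\cap Y_t}$ has an inverse $\Gamma_t$, and
\begin{gather}
\Gamma_t=\cR_\La g_t-g_t\hat V_tg_t,\qquad\Gamma_tV_t=g_t\hat V_t,\qquad V_t\Gamma_t=\hat V_tg_t,\label{gam}\\
\cS_{t+1}^\La=\Big(\bigoplus_{A_\rho\subset\La}\cS_\rho+\hat V_t\Big)_{X_{t+1}}.\label{next}
\end{gather}
\end{lem}
\begin{proof}
We prove \eqref{loc} by induction on $t$, with $1+C\sum_{t'<t}e_{t'}\le2$ in place of $2$. For $t=0$ we have $\Sigma_0^\La=(\cW_\phi)_\La$. The difference in \eqref{loc} then vanishes unless $x$ or $y$ lies in $U$, so the bound holds with $1$.

Assume the invertibility and \eqref{loc} at level $t<s$, for all $t$-regular sets. By $(c)_t$, the $\cS_\rho$ are then defined. We drop the index $t$ from $V,\hat V,g,\ell,r,q$.

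\emph{The matrix $g$.} For $t=0$ use \eqref{nonres}. Let $t\ge1$, and let $\rho$ be active with $A_\rho\subset Y_t$. No parent of $\rho$ is active. By $(b)_{t+1}$, the point $z$ is therefore at distance at least $r_{t+1}/2\gtrsim r$ from every zero of $\rho$. By \eqref{d1}, the entries of $g$ are $O(q^{-m-4}r^{-m})$. They lie on at most $mq^2$ diagonals, which gives the bound for $\|g\|_0$. The bound for $[g]$ follows from \eqref{d2}. Also $g(x,y)=0$ for $|x-y|>\ell$.

\emph{The matrix $V$.} Taking $\La'=\emptyset$ in \eqref{loc} gives $|\Sigma_t^\La(x,y)|\le2w(|x-y|)$. This bounds $V(x,y)$ when $x,y$ lie in different cores, and then $|x-y|\ge\ell$. On a single core $A_\rho\subset\La$ we have $V=\Sigma_t^\La-\Sigma_t^{B_\rho}$. Both $\La$ and $B_\rho$ contain $\La_\ell(A_\rho)$, so \eqref{loc} bounds these entries by $2w(\ell)$. Hence
\begin{equation}\label{Vb}
[V]_\ell\le2.
\end{equation}
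Let $t\ge1$ and $x,y\in X_t$. Then $(x-y)\cdot\om$ is within $2r$ of a point $c_\rho-c_{\rho'}+(a-a')\cdot\om$, where $\rho,\rho'$ are orbit representatives, $a\in A_\rho$ and $a'\in A_{\rho'}$. There are at most $m^2q^2$ such points. Lemma \ref{sparse}(1) gives
\[
\|V\|_0\lesssim q^2(w(\ell)+\mu(4r))\lesssim q^2r^me_t.
\]
For $t\ge2$ the last step uses $(a)_t$, \eqref{dbl} and Lemma \ref{sparse}(2). For $t\le1$ the bound simply reads $\|V\|_0\lesssim\fS$, and follows from \eqref{Vb}.

Thus $\|g\|_0\|V\|_0\lesssim e_t$ is small. The series $\hat V$ converges, and Lemma \ref{tame}(3) completes \eqref{est}. The Neumann series gives \eqref{gam}. In particular $\cT_{\La\setminus X_{t+1}}$ is invertible. Eliminating $\La\cap Y_t$ gives $\cS_{t+1}^\La=(\cS_t^\La-V\Gamma_tV)_{X_{t+1}}$, which is \eqref{next}. Equivalently,
\begin{equation}\label{sig}
\Sigma_{t+1}^\La=\Big(\Sigma_t^\La+\sum_{p\ge1}(-1)^pV(gV)^p\Big)_{X_{t+1}}.
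\end{equation}

\emph{Comparison.} Let $V'$ be the matrix attached to $\La'$. We claim that $[V-V']_{\ell,U}\le4$. If $x,y\in\La\cap\La'$, the terms $\cS_\rho$ cancel. The entry is then at most $2w(d_U(x,y))$ by \eqref{loc}, and at most $4w(\ell)$ by \eqref{Vb}. If $x$ or $y$ lies in $U$, then $d_U(x,y)=|x-y|$ and \eqref{Vb} applies. All other entries vanish.

Write $V(gV)^p-V'(gV')^p$ as a sum of $p+1$ products, each with one factor $V-V'$. By Lemma \ref{tame}(3) and \eqref{sig}, the constant in \eqref{loc} grows by at most
\[
4D\sum_{p\ge1}(2p+1)^{2+\log_2D}(Ce_t)^p\lesssim e_t.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{ind}: from $\sP_s$ to $\sP_{s+1}$}\label{step}
Assume $\sP_1,\dots,\sP_s$. Write $r=r_s$, $\ell=\ell_s$, $q=q_s$ and $N=N_r$. Note that $\ell\le N/16$.

\medskip\noindent\textbf{Step 1: Grouping the zeros.}
A \emph{marked zero} is a pair $(\rho,\zeta)$, where $\zeta$ is a zero of $\rho\in\sR_s$. Its translates are the pairs $(\rho+k,\zeta-k\cdot\om)$. There are at most $m$ orbits, of total multiplicity at most $m$.

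Let $J=m^2$ and $\sigma_j=\frac12(20L)^{j-J}r$ for $0\le j\le J$. We distinguish two cases.
\begin{itemize}
\item[(C1)] If $100^{-J}N/16<10\ell$, put $\lambda_j=\ell$ for all $j$.
\item[(C2)] Otherwise put $\lambda_j=100^{j-J}N/16$.
\end{itemize}
Define reflexive symmetric relations, increasing with $j$, by
\[
(\rho,\zeta)\sim_j(\rho',\zeta')\iff\|\zeta-\zeta'\|\le\sigma_j\ \text{ and }\ \diam(A_\rho\cup A_{\rho'})\le\lambda_j.
\]
A marked zero is $\sim_J$-related to at most one element of each orbit. Indeed, two such elements differ by some $k$ with $\|k\cdot\om\|\le r$ and $|k|\le N/8<N'_r$, which forces $k=0$. So the $\sim_J$-related ordered pairs of distinct marked zeros form at most $m(m-1)<J$ orbits. Hence there is $j<J$ for which $\sim_j$ and $\sim_{j+1}$ coincide.

This relation is transitive. In case (C2) this follows from the triangle inequality. In case (C1) we also use that, by $(a)_s$, related marked zeros belong to the same resonance. Put
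\[
r'=r_{s+1}=10\sigma_j,\qquad\ell_{s+1}=\lambda_j,\qquad\text{so that }\sigma_{j+1}=2Lr'.
\]
Each equivalence class defines a member $\rho$ of $\sR_{s+1}$. Its center is the barycenter of the zeros in the class. Its children are the resonances occurring in the class, and its core is the union of their cores. The family $\sR_{s+1}$ is translation invariant, and a class contains at most one element of each orbit.

The inequalities between scales in $(a)_{s+1}$ and the diameter bound are immediate. Suppose that two different classes have centers within $4r'$. Take any marked zero from each. Their phases differ by at most $5r'\le\sigma_{j+1}$, so the union of their cores has diameter greater than $\lambda_{j+1}$. In case (C2) these two cores are then more than $98\ell_{s+1}$ apart. In case (C1) they belong to different resonances, and so are more than $10\ell$ apart by $(a)_s$. This proves $(a)_{s+1}$.

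The zeros in the class of $\rho$ lie within $r'/10$ of $c_\rho$. Together with $(a)_s$ and $(d)_s$, this gives $(b)_{s+1}$. We also record that
\begin{equation}\label{far}
\text{a zero of a child that is not in the class is at distance}\ge Lr'\text{ from }\Delta_\rho.
\end{equation}
Indeed, such a zero is farther than $\sigma_{j+1}$ from a zero of the same child that is in the class.

Finally, let $B_\rho$ be the cluster at $z_0=c_\rho$, formed with the scales up to $s+1$, that contains $A_\rho$. Lemma \ref{close} and $(a)_{s+1}$ give $(c)_{s+1}$.

\medskip\noindent\textbf{Step 2: The new zeros.}
Let $\rho\in\sR_{s+1}$ have center $c$ and children $\rho_i$. Let $\nu_i\ge1$ be the number of zeros of $\rho_i$ in the class, counted with multiplicity. We apply Lemma \ref{schur} with $s+1$ in place of $s$. For $z\in\Delta_\rho$ it shows that $\cT_{B_\rho\setminus A_\rho}$ and all $\cT_{B_{\rho_i}\setminus A_{\rho_i}}$ are invertible, and that
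\[
\cS_\rho:=\cS_{s+1}^{B_\rho}=\bigoplus_i\cS_{\rho_i}+H,\qquad\|H\|_0\lesssim q^2r^me_s,\qquad[H]_\ell\lesssim1.
\]
These matrices are holomorphic in $z$. In $\Delta_\rho$, the functions $\det\cS_\rho$ and $\det\cS_{\rho_i}$ have the same zeros as $\det\cT_{B_\rho}$ and $p_{\rho_i}$, respectively.

Consider the annulus $r'/5\le|z-c|\le r'$. There \eqref{far} gives $|p_{\rho_i}(z)|\ge(r'/10)^{\nu_i}(Lr')^{m_{\rho_i}-\nu_i}$. Since $r\ge Lr'$, the bounds \eqref{d1} and \eqref{d2} yield
\begin{equation}\label{gain}
\|\cG_{\rho_i}\|_0\le10^mL^{\nu_i-m}K_sq^{-m-4}(r')^{-m},\qquad[\cG_{\rho_i}]\le10^mL^{-1}K'(r')^{-2m}.
\end{equation}
Put $g=\bigoplus_i\cG_{\rho_i}$. Since $\#A_\rho\le mq$, we have $\#A_\rho\cdot\|g\|_0\|H\|_0\lesssim e_s$. Hence on the annulus
\[
\det\cS_\rho=\exp(f)\prod_i\det\cS_{\rho_i},\qquad f=\tr\log(I+gH),
\]
where $f$ is holomorphic and $|f|\lesssim e_s$. By the argument principle, $\rho$ has exactly $m_\rho=\sum_i\nu_i$ zeros, all within $r'/5$ of $c$. In particular, the sum of $m_\rho$ over the orbits is unchanged.

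The Neumann series for $\cG_\rho=(I+gH)^{-1}g$ and Lemma \ref{tame}(2),(3) give, on $\partial\Delta_\rho$,
\begin{equation}\label{circ}
\|\cG_\rho\|_0\le(1+Ce_s)\sum_i\|\cG_{\rho_i}\|_0,\qquad[\cG_\rho]\le\max_i[\cG_{\rho_i}]+C(r')^{-2m}.
\end{equation}

\medskip\noindent\textbf{Step 3: Estimates of $\cG_\rho$.}
By the maximum principle, it suffices to prove \eqref{d1} and \eqref{d2} on $\partial\Delta_\rho$. There $|p_\rho|\le2^m(r')^{m_\rho}$. From \eqref{gain} and \eqref{circ},
\[
[p_\rho\cG_\rho]\le(20^mL^{-1}K'+2^mC)(r')^{m_\rho-2m}.
\]
Since $20^m/L\le\frac12$, this is \eqref{d2} once $K'\ge2^{m+1}C$.

Next we show that
\begin{equation}\label{noloss}
\kappa_\rho\le(1+Ce_s)\kappa_{\rho_1}\quad\text{if $\rho_1$ is the only child and }\nu_1=m_{\rho_1}.
\end{equation}
Let $\zeta'$ run over the zeros of $\rho$, and $\zeta$ over those of $\rho_1$. For $1\le p\le m$, the residue theorem and an integration by parts give
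\[
\sum(\zeta'-c)^p-\sum(\zeta-c)^p=-\frac p{2\pi i}\oint_{\partial\Delta_\rho}(z-c)^{p-1}f(z)\,dz=O(e_s(r')^p).
\]
By Newton's identities, $|p_\rho-p_{\rho_1}|\lesssim e_s(r')^{m_\rho}\lesssim e_s|p_{\rho_1}|$ on $\partial\Delta_\rho$. Together with \eqref{circ}, this proves \eqref{noloss}. Let $C_1$ be the constant in \eqref{noloss}.

\textbf{Case 1.} Some member of $\sR_{s+1}$ has a child with $\nu_i=m$. Its class then contains a marked zero from every orbit. So there is no other child, and $\sR_{s+1}$ is a single orbit with $m_\rho=m$. Put $q_{s+1}=q$. Then \eqref{d1} follows from \eqref{noloss}.

\textbf{Case 2.} We have $\nu_i\le m-1$ for all children of all members of $\sR_{s+1}$. Put $q_{s+1}=mq$. By \eqref{gain}, \eqref{circ} and the choice of $L$,
\[
\kappa_\rho\le2m\,20^mL^{-1}K_sq^{-m-4}(r')^{m_\rho-m}=K_s\,q_{s+1}^{-m-4}(r')^{m_\rho-m}.
\]

In both cases $\#A_\rho\le q_{s+1}$. This proves $(d)_{s+1}$ and Theorem \ref{ind}.\qed

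\subsection{Estimates on general regular sets}
By Statement \ref{state},
\begin{equation}\label{Mt}
2M_t\le M_{t+1}\lesssim M_t,\qquad M_t\le r_t^{-m}.
\end{equation}

\begin{thm}\label{green}
Let $s\ge1$, let $\La$ be $s$-regular at $z\in\D_R$, and put $G=\cT_{\La\setminus X_s}(z)^{-1}$. Then
\begin{equation}\label{Gb}
\|G\|_0\lesssim\sum_{t<s}\|\cR_\La g_t\|_0\lesssim M_s,\qquad[G]\lesssim r_s^{-2m}.
\end{equation}
Moreover, there is $C_0=C_0(v,D)$ such that every $\xi\in\ell^2(\La)$ satisfies
\begin{equation}\label{obs}
\|\xi\|_{\ell^2}\le C_0\big(\|\cR_{X_s}\xi\|_{\ell^2}+M_s\|\cT_\La\xi\|_{\ell^2}\big).
\end{equation}
\end{thm}
\begin{proof}
Let $G_t=G_{X_t}$. This is the inverse of the restriction of $\cS_t^\La$ to $\La\cap X_t\setminus X_s$. We have $G_0=G$ and $G_s=0$. The block inversion formula and \eqref{gam} give
\[
G_t=\Gamma_t+(I-g_t\hat V_t)\,G_{t+1}\,(I-\hat V_tg_t).
\]
By \eqref{est} and Lemma \ref{tame}(2), the matrices $g_t\hat V_t$ and $\hat V_tg_t$ are $O(e_t)$ in $\|\cdot\|_0$ and $O(M_t)$ in $[\cdot]$. Also $\|\Gamma_t\|_0\le2\|\cR_\La g_t\|_0$ and $[\Gamma_t]\lesssim r_t^{-2m}$. Using Lemma \ref{tame}(1), we obtain
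\begin{align*}
\|G_t\|_0&\le(1+Ce_t)\|G_{t+1}\|_0+2\|\cR_\La g_t\|_0,\\
[G_t]&\le(1+Ce_t)[G_{t+1}]+Cr_t^{-2m}+CM_t\|G_{t+1}\|_0.
\end{align*}
Since $\sum_te_t\lesssim1$, these inequalities and \eqref{Mt} imply \eqref{Gb}.

For \eqref{obs}, suppose first that $\cT_\La\xi$ vanishes on $\La\setminus X_s$. Then $\cS_t^\La\cR_{X_t}\xi$ vanishes on $Y_t$ for each $t<s$. This means that $\cR_{Y_t}\xi=-\Gamma_tV_t\cR_{X_{t+1}}\xi$. So $\|\cR_{X_t}\xi\|_{\ell^2}\le(1+Ce_t)\|\cR_{X_{t+1}}\xi\|_{\ell^2}$, and therefore $\|\xi\|_{\ell^2}\lesssim\|\cR_{X_s}\xi\|_{\ell^2}$. For general $\xi$, apply this to $\xi-G\cT_\La\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s\ge1$ be the least index with $r_s\le\delta$. Then $r_s\gtrsim\delta$ and $\ell_s\le N_\delta/16$. In each orbit of $\sR_s$ choose a representative whose core contains $0$. Let $Z$ be the set of their centers. Take $\tilde\La$ from Lemma \ref{close} with $z_0=\theta$.

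Suppose that $\rho$ is a representative, that $\rho+k$ is active at $\theta$, and that its core meets $\tilde\La$. By regularity $k\in\tilde\La$. But $\|\theta+k\cdot\om-c_\rho\|\le r_s\le\delta$, which contradicts \eqref{NR}. So $\tilde\La\cap X_s=\emptyset$, and \eqref{Gb} gives \eqref{G0} and \eqref{G1}.

Now let $m=2$. If $\sR_s=\emptyset$, then $\|\cT_{\tilde\La}^{-1}\|_0\lesssim1$ and we take $\theta_1=\theta_2=0$. Otherwise let $t_0\le s$ be the last scale having a resonance with two zeros, and $t_0=0$ if there is none. Every resonance of scale $t$, with $\max(t_0,1)<t\le s$, has one zero and one child, and so has the core of that child. We can therefore choose the representatives as $(\theta_1,A)$ and $(\theta_2,A)$, with a common core $A\ni0$ and $\|\theta_1-\theta_2\|\lesssim r_{t_0}$. If there is only one orbit, we set $\theta_2=\theta_1$.

For $\rho\in\sR_t$ with $t_0<t<s$, \eqref{d1} and \eqref{noloss} give $\kappa_\rho\lesssim q_{t_0+1}^{-6}r_{t_0}^{-1}$, while $\#A_\rho\le q_{t_0+1}$. As in the proof of \eqref{est}, it follows that $\|g_t\|_0\lesssim r_t^{-1}r_{t_0}^{-1}$. For $t\le t_0$ and $t<s$ we have $\|g_t\|_0\lesssim r_t^{-2}$. Now let $t<s$ be the last scale with $X_t\cap\tilde\La\ne\emptyset$. By \eqref{Gb},
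\[
\|\cT_{\tilde\La}^{-1}\|_0\lesssim r_t^{-1}\max(r_t,r_{t_0})^{-1}.
\]
If $t=0$, this implies \eqref{G2}. If $t\ge1$, take an active member of $\sR_t$ whose core meets $\tilde\La$, and pass to parents until scale $s$. We reach some $(\theta_i-k\cdot\om,A+k)$ with $k\in\La_{5\ell_s}(\La)$ and $\|\theta+k\cdot\om-\theta_i\|\le2r_t$. The distance from $\theta+k\cdot\om$ to the other point of $Z$ is $O(\max(r_t,r_{t_0}))$. Since $\delta\lesssim r_t$, we get \eqref{G2}.

Finally, let $v$ be even. Then $\cT_{-B}(-z)$ is a relabelling of the transpose of $\cT_B(z)$. So the whole construction commutes with $\iota:(c,A)\mapsto(-c,-A)$, and $B_{\iota\rho}=-B_\rho$. If $\iota\rho=\rho+k$, then
\[
\det\cT_{B_\rho}(z)=\det\cT_{B_\rho+k}(-z)=\det\cT_{B_\rho}(2c_\rho-z),
\]
so $m_\rho$ is even. Hence, if there are two orbits, $\iota$ exchanges them. In either case $(-\theta_1,-A)=(\theta_2-l\cdot\om,A+l)$ for some $l$. Thus $\theta_1+\theta_2=l\cdot\om$. Since $0$ and $-l$ lie in $A$, we have $|l|\le\ell_s$.
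\end{proof}

\section{$\frac1m$-H\"older continuity of the IDS}\label{sids}

For real $\theta$ we have $X_s(\theta)=\{x:\theta+x\cdot\om\in I_s\}$. Here $I_s\subset\T$ is the union of the arcs $\{y:\|y-c_\rho-a\cdot\om\|\le r_s\}$, over orbit representatives $\rho\in\sR_s$ and $a\in A_\rho$. There are at most $mq_s$ arcs, and
\begin{equation}\label{Is}
|I_s|\le2mq_sr_s=2mM_s^{-1/m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ids}]
We may assume that $\eta$ is small. Given $E$, let $s\ge1$ be the largest index with $C_0M_s\eta\le\frac12$. By \eqref{Mt} and \eqref{Is}, $|I_s|\lesssim\eta^{1/m}$. Also $s$, $q_s$ and $\ell_s$ are bounded in terms of $\eta$, uniformly in $E$.

Let $\La$ be the $s$-regular enlargement of $\La_N$ at $\theta$ given by Lemma \ref{close}. By \eqref{obs}, $\cR_{X_s}$ is injective on the spectral subspace of $\cH_\La(\theta)$ for $[E-\eta,E+\eta]$. By interlacing, the number of eigenvalues of $\cH_{\La_N}(\theta)$ in this interval is at most
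\[
\#(X_s\cap\La)+2\#(\La\setminus\La_N)\le\#(X_s\cap\La_N)+3\#(\La_{N+4\ell_s}\setminus\La_N).
\]
The points $x\cdot\om$, $x\in\La_N$, equidistribute, uniformly over arcs. So the right side is $(|I_s|+o(1))\#\La_N$ as $N\to\infty$, uniformly in $\theta$ and $E$.
\end{proof}

\section{Absence of eigenvalues}\label{snoev}

\begin{proof}[Proof of Theorem \ref{noev}]
Let $\tilde\cH(x)\psi=E\psi$ with $\psi\in\ell^2(\Z)$. As in \cite{SW24}, put
\[
F(\theta)=\sum_l\psi_le^{2\pi il\theta}\in L^2(\T),\qquad\xi_n(\theta)=e^{2\pi in\cdot x}F(\theta+n\cdot\om).
\]
For almost every $\theta$ and all $k$, we have the absolutely convergent identity
\[
(v(\theta+k\cdot\om)-E)\xi_k+\sum_n\phi(n)\xi_{k+n}=0.
\]
We apply \S\ref{msa} to the hopping $\phi(-\,\cdot)$, which also satisfies \eqref{hop}. Fix $s$ and put $N_+=N+4\ell_s$. Using \eqref{obs} on the $s$-regular enlargement of $\La_N$, we get
\[
\sum_{k\in\La_N}|\xi_k|^2\lesssim\sum_{k\in\La_{N_+}}\mathbf 1_{I_s}(\theta+k\cdot\om)|\xi_k|^2+M_s^2\sum_{k\in\La_{N_+}}\Big(\sum_{y\notin\La_N}w(|k-y|)|\xi_y|\Big)^2.
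\]
Integrate in $\theta$. By Minkowski's inequality and the summability of $w$, the last term contributes $o(N^d)$. Dividing by $\#\La_N$ and letting $N\to\infty$ gives
\[
\int_\T|F|^2\lesssim\int_{I_s}|F|^2,
\]
with a constant independent of $s$. Since $|I_s|\to0$ by \eqref{Is}, we conclude that $F=0$.
\end{proof}

\section{Sharpness}\label{ssharp}

After a translation we may assume that the zero of order $m$ is at $0$. It is then the only zero of $v-E$ on $\T$, and $|v(\theta)-E|$ is comparable to $\|\theta\|^m$.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
The series \eqref{series} diverges on some closed orthant $O\subset\Z^d$. Write $k\prec n$ if $n-k\in O\setminus\{0\}$. Put $\phi=0$ outside $O\setminus\{0\}$, and $\psi(0)=1$. For $n\succ0$ we define $\phi(n)=\pm w(|n|)$ and $\psi(n)$ by induction on $\sum_i|n_i|$, through
\begin{equation}\label{rec}
(v(n\cdot\om)-E)\psi(n)=-\ep\phi(n)-\ep\sum_{0\prec k\prec n}\phi(n-k)\psi(k).
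\end{equation}
We choose the sign so that the right side has modulus at least $|\ep|w(|n|)$. Then $|\psi(n)|\ge c|\ep|w(|n|)\|n\cdot\om\|^{-m}$ with $c=c(v)>0$. So $\psi\notin\ell^1(O)$.

Fix $M$, and let $\tilde\La\supset\La=\La_M$ be finite. The matrix $\cT_{\tilde\La}(E;\theta)$ is triangular for $\prec$. Suppose that it has an inverse $G$. The numbers $(v(\theta)-E)G(n,0)$, $n\in O\cap\La_M$, solve \eqref{rec} with $\theta+n\cdot\om$ in place of $n\cdot\om$. They do not depend on $\tilde\La$, and they tend to $\psi(n)$ as $\theta\to0$. Hence, for $\theta$ small in terms of $M$,
\begin{equation}\label{low}
\|G\|_0\ge c\|\theta\|^{-m}\sum_{n\in O\cap\La_M}|\psi(n)|.
\end{equation}

Take $\delta$ small, so that $N'_\delta>4M$, and let $Z$ be any set of at most $m$ points. The phases $k\cdot\om$ with $|k|\le M+N'_\delta/4$ are more than $10m\delta$ apart. So for each $\zeta\in Z$, at most one of the discs $\{\|\theta+k\cdot\om-\zeta\|\le\delta\}$ meets $[0,3m\delta]$. These discs cover a length of at most $2m\delta$. Thus some $\theta\in(0,3m\delta]$ satisfies \eqref{NR} for every admissible $\tilde\La$. For this $\theta$, \eqref{G0} and \eqref{low} would bound $\sum_{n\in O\cap\La_M}|\psi(n)|$ independently of $M$. This is a contradiction.

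If the terms of \eqref{series} do not tend to zero, choose $O$ so that this holds on $O$. Then $\psi\notin\ell^2(O)$, and the same argument applies to $\|G\delta_0\|_{\ell^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
We use the familiar fact that a slowly varying well produces very thin bands. Assume $E=0$. Choose $b\in(0,1)$ with $\tau(m-(m+2)b)>\alpha$. Let $|n|\to\infty$ along a sequence given by \eqref{exact}. Replacing $n$ by $-n$ if necessary, we have $n\cdot\om\equiv\varrho:=\|n\cdot\om\|$ modulo $1$. Put
\[
h=\varrho^{1-b},\qquad a=h^{m+2}\varrho^{-2}=\varrho^{m-(m+2)b}.
\]
Let $\phi(\pm n)=-a/\ep$, and $\phi=0$ elsewhere. For large $n$ this $\phi$ is admissible. Constants below do not depend on $n$.

The operator $\cH(\theta)+2a$ is a direct sum, over lines parallel to $n$, of operators
\[
\mathcal J_y=v(y+j\varrho)\delta_{j,j'}+a\mathcal L\quad\text{on }\ell^2(\Z),\qquad(\mathcal L\psi)_j=2\psi_j-\psi_{j+1}-\psi_{j-1}.
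\]
It has the same IDS as this family. Choose a smooth function $V$ on $\R$ that equals $v$ on $[-\frac14,\frac14]$, is positive away from $0$, and is constant outside $[-\frac12,\frac12]$. Put
\[
\mathcal K_y=h^{-m}V(y+j\varrho)\delta_{j,j'}+(h/\varrho)^2\mathcal L,\qquad Q_y=(\mathcal K_y+1)^{-1}.
\]
Note that $\mathcal K_{y+\varrho}$ is unitarily equivalent to $\mathcal K_y$.

A tent function of width $h/\varrho$ shows that $\inf\sigma(\mathcal K_y)\le C_2$. Outside an interval of $O(h/\varrho)$ sites, the potential of $\mathcal K_y$ exceeds $C_2+2$. By Neumann bracketing, the spectrum below $C_2+2$ consists of $O(1)$ eigenvalues. So $\sigma(\mathcal K_0)$ has a gap in $[C_2,C_2+2]$ whose length is bounded below.

Since $h^k|V^{(k)}|\le C(k)(V+h^m)$, we have $\|Q_y^{1/2}(\partial_y^k\mathcal K_y)Q_y^{1/2}\|\le C(k)h^{-k}$ in operator norm. Hence $\partial_y^kQ_y=O(h^{-k})$ for each $k$. In particular, $Q_y$ varies by $O(\varrho^b)$ over one period. So a fixed circle, at a distance bounded below from all the spectra $\sigma(Q_y)$, encloses exactly the $\nu$ largest eigenvalues of $Q_y$, where $1\le\nu=O(1)$. The corresponding Riesz projection satisfies $\partial_y^k\Pi_y=O(h^{-k})$.

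The functions $\tr(Q_y^p\Pi_y)$, $1\le p\le\nu$, are $\varrho$-periodic. Their $k$-th derivatives are $O(h^{-k})$. Indeed, writing $\Pi_y=\Pi_y^{k+1}$, every term of the derivative keeps a factor $\Pi_y$ and so has rank at most $\nu$. Hence their oscillation is $O((\varrho/h)^k)=O(\varrho^{bk})$ for every $k$. By Newton's identities and the H\"older continuity of roots, the lowest eigenvalue of $h^m\mathcal K_y$ equals $E_*+O(\varrho^A)$ for every $A$, with $E_*$ independent of $y$.

The normalized eigenvector satisfies $|\psi_j|\le Ca(|\psi_{j-1}|+|\psi_{j+1}|)$ where $|y+j\varrho|\ge\frac18$. Since $a\to0$, iteration shows that its norm on $|y+j\varrho|\ge\frac15$ is $O(\varrho^A)$. Cut it off at $|y+j\varrho|=\frac14$. In this way every passage of $y+j\varrho$ through $[-\frac14,\frac14]+\Z$ yields an approximate eigenvector of $\mathcal J_y$, with energy $E_*$ and error $O(\varrho^A)$. These vectors have disjoint supports, and so do their errors. The passages have density $\varrho$. Therefore the IDS increases by at least $\varrho$ on an interval of length $O(\varrho^A)$. Taking $A>1/\beta$ proves the claim.
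\end{proof}

\appendix
\section{}\label{app}

\begin{proof}[Proof of Corollary \ref{power}]
We use a counting argument of the type introduced by R\"ussmann \cite{Rus75}. The points $n$ with $\|n\cdot\om\|\le r$ are at least $(\gamma/2r)^{1/\tau}$ apart. So for $i\ge0$, at most $C2^{id/\tau}$ points of $\La_N$ satisfy $\|n\cdot\om\|\le2^i\gamma N^{-\tau}$. Since $d/\tau<1\le m$, summing over $i$ gives
\[
\sum_{0<|n|\le N}\|n\cdot\om\|^{-m}\le C\gamma^{-m}N^{m\tau},\qquad\text{and hence}\qquad\fS\le C\gamma^{-m}\sum_{j\ge0}2^{jm\tau}w(2^j).
\]
This proves (1); the bound on $N_\delta$ follows from $\fS\ge w(1)$.

For (2) we may assume $\phi\ne0$. Take
\[
w(t)=\sum_n|\phi(n)|\min\Big(1,\frac{1+|n|}{1+t}\Big)^{m\tau+1}.
\]
Then \eqref{hop} holds, and \eqref{dbl} holds with $D=2^{m\tau+1}$. Exchanging the order of summation gives $\sum_j2^{jm\tau}w(2^j)\le C\|\cW_\phi\|_{m\tau}$.
\end{proof}

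\begin{proof}[Existence of Diophantine frequencies satisfying \eqref{exact}]
Choose $\om_1$ whose continued fraction denominators $k_j$ have $k_{j+1}$ comparable to $k_j^\tau$. Then $\|k\om_1\|\ge c|k|^{-\tau}$ for $k\ne0$, and $\|k_j\om_1\|\le Ck_j^{-\tau}$. If $(n_2,\dots,n_d)\ne0$, the set of $(\om_2,\dots,\om_d)\in[0,1]^{d-1}$ with $\|n\cdot\om\|<\gamma|n|^{-\tau}$ has measure at most $2\gamma|n|^{-\tau}$. Since $\tau>d$, these measures add up to less than $1$ for small $\gamma\le c$.
\end{proof}

\end{document}
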